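\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\DeclareMathOperator{\rad}{rad}

\title{Square products of integers in short intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $t_n$ be the least $t$ such that $n$, multiplied by some of the integers $n+1,\ldots,n+t$, is a square. Bui, Pratt, and Zaharescu conjectured that $t_n \geq (\log n)^{1-o(1)}$ for non-square $n$. Assuming two special cases of Vojta's conjecture, a proof of which has recently been announced, we prove the stronger bound
\begin{align*}
t_n \gg \frac{(\log n)^2}{\log \log n},
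\end{align*}
along with analogues for powerful products and for multiplicative dependence. Unconditionally, we show that $0<t_n \leq k$ holds for at most $\exp(O(\sqrt{k\log k}))$ integers $n$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{History and main results}

For a positive integer $n$, let $t_n$ be the least $t \geq 0$ for which there is a set $J \subseteq \{1,\ldots,t\}$ and an integer $y$ with
\begin{align}\label{eq:main}
n \prod_{j \in J} (n+j) = y^2.
\end{align}
Thus $t_n=0$ exactly when $n$ is a square, and $t_6=6$, with $6 \cdot 8 \cdot 12 = 24^2$. Erd\H{o}s, Graham, and Selfridge raised the problem of estimating $t_n$ (see \cite[B30]{Guy}). Granville and Selfridge \cite{GS} showed that $t_n$ equals the largest prime factor of $n$ whenever that prime exceeds $\sqrt{2n}+1$, and Granville suggested that $t_n$ should exceed a fixed power of $n$ for every non-square $n$.

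Bui, Pratt, and Zaharescu \cite{BPZ} showed that this is false, and that many non-squares satisfy $t_n \leq \exp(O(\sqrt{\log n \log \log n}))$. In the other direction, they proved $t_n \geq (\log \log n)^{6/5-o(1)}$ for non-square $n$. Erd\H{o}s and Turk \cite{ET} had earlier studied how short an interval can be if it contains integers whose product is a perfect power. Their lower bound is also a power of $\log \log n$. The following conjecture from \cite{BPZ} predicts an exponentially larger bound.

\begin{conjecture}\label{conj:BPZ}
Fix $c \in (0,1)$. Then $t_n \geq (\log n)^{1-c}$ for all sufficiently large non-square $n$.
\end{conjecture}

Equation \eqref{eq:main} describes an integral point on a hyperelliptic curve whose genus may be as large as $t_n/2$. The standard Diophantine conjectures allow their constants and exceptional sets to depend on the variety, so they cannot be applied directly to these curves. We show that Conjecture \ref{conj:BPZ} nevertheless follows from Vojta's conjecture on the projective line and plane. The form we need is the case of hyperplanes over $\mathbb{Q}$, with truncated counting functions \cite{Vojta}. We write $\rad(m)$ for the product of the primes dividing $m$.

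\begin{conjecture}[Vojta]\label{conj:Vojta}
Let $L_1,\ldots,L_q$ be linear forms in $N+1$ variables with integer coefficients, any $N+1$ of which are linearly independent, and let $\epsilon>0$. Then there are a constant $C$ and a nonzero form $G$ with integer coefficients such that
\begin{align*}
\Big(\max_i |x_i|\Big)^{q-N-1-\epsilon} \leq C \rad\big(L_1(\mathbf{x})\cdots L_q(\mathbf{x})\big)
\end{align*}
for every primitive $\mathbf{x} \in \mathbb{Z}^{N+1}$ at which $GL_1\cdots L_q$ does not vanish.
\end{conjecture}

We use only the cases $(N,q)=(1,4)$ and $(2,5)$, with $\epsilon = \frac14$. The first of these follows from the $abc$ conjecture (see \cite{Granville}).

\begin{theorem}\label{thm:tn}
Assume Conjecture \ref{conj:Vojta}. Then every non-square $n \geq 16$ satisfies
\begin{align*}
t_n \gg \frac{(\log n)^2}{\log \log n}.
\end{align*}
In particular, Conjecture \ref{conj:BPZ} holds.
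\end{theorem}

As reported in \cite{Eff}, a recent preprint of OpenAI announces a proof of Vojta's conjecture with truncated counting functions. If that result holds, then Theorem \ref{thm:tn} settles Conjecture \ref{conj:BPZ}. We have not checked the announced proof, and we do not have a proof of Conjecture \ref{conj:BPZ} that is independent of it. We therefore state the hypothesis wherever it is used.

Theorem \ref{thm:tn} comes from a more general statement, which makes no reference to squares.

\begin{theorem}\label{thm:general}
Assume Conjecture \ref{conj:Vojta}. There is an absolute constant $C_0$ with the following property. Let $k \geq 2$, and let $\mathcal{N}$ be a set of $s \geq 3$ integers in $[n,n+k]$. If
\begin{align}\label{eq:hyp}
\log n > C_0 \min\big(s \log k, \sqrt{k \log k}\big),
\end{align}
then some prime divides $\prod_{m \in \mathcal{N}} m$ exactly once.
\end{theorem}

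In particular, under the same hypothesis, a product of $s \geq 3$ distinct integers from $[n,n+k]$ can be a perfect power, of any exponent, only if $k \geq n^{1/(C_0s)}$ and $k \gg (\log n)^2/\log\log n$. The first inequality is a version of Granville's suggestion for products with a bounded number of factors.

Erd\H{o}s and Turk also considered multiplicatively dependent integers in $[n,n+k]$, and obtained a lower bound for $k$ of the shape $(\log n)^{1+o(1)}$. Theorem \ref{thm:general} conditionally doubles the exponent.

\begin{corollary}\label{cor:dep}
Assume Conjecture \ref{conj:Vojta}. If $n \geq 16$ and $n,n+1,\ldots,n+k$ are multiplicatively dependent, then $k \gg (\log n)^2/\log \log n$.
\end{corollary}

Our remaining two theorems do not assume Conjecture \ref{conj:Vojta}. The first shows that, for squares, a rather weak height bound in genus one is enough.

\begin{theorem}\label{thm:elliptic}
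Let $\kappa \geq 1$. Suppose that all solutions of
\begin{align}\label{eq:elliptic}
Y^2 = X(X+U)(X+V), \qquad U<V,
\end{align}
in positive integers $X,Y,U,V$ satisfy $\log X \ll (\log V)^\kappa$. Then every non-square $n \geq 16$ satisfies $t_n \gg_\kappa (\log n)^{2/\kappa}/\log \log n$.
\end{theorem}

Lang \cite{Lang} conjectured that the hypothesis holds with $\kappa=1$. Already $\kappa=2$ would give Conjecture \ref{conj:BPZ}.

The second theorem is unconditional. It bounds the number of integers with a small value of $t_n$, with no restriction on their size.

\begin{theorem}\label{thm:count}
For $k \geq 2$, we have
\begin{align*}
\#\{n \geq 1 : 0 < t_n \leq k\} \leq \exp\big(18\sqrt{k \log k} + O(\log k)\big).
\end{align*}
\end{theorem}

Hence, for fixed $c$ and large $x$, the inequality of Conjecture \ref{conj:BPZ} fails for at most $\exp(\sqrt{\log x})$ non-squares $n \leq x$. Similarly, $t_n \geq (\log n)^{2-c}$ holds for all but $x^{o(1)}$ non-squares $n \leq x$.

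\subsection{Some heuristic discussion}

We do not expect Theorem \ref{thm:tn} to be close to the truth. The known constructions of small values of $t_n$ look for more $y$-smooth numbers in $[n,n+k]$ than there are primes up to $y$. The density of smooth numbers suggests that this first becomes possible when $\log k$ has order $\sqrt{\log n \log \log n}$.

The exponent $2$ does, however, appear to be the limit of arguments based on radicals. Imagine $s$ squarefree integers in $[n,n+k]$, with every prime factor dividing exactly two of them, and with every pair sharing one prime of size about $k$. This requires $s \log k \approx \log n$ and $s^2 \approx k/\log k$, so that $k \approx (\log n)^2/\log \log n$. Any bounded number of these integers would have a product whose radical is essentially as large as possible.

\subsection{Notation and conventions}

The letter $p$ always denotes a prime, and $n$ and $k$ denote positive integers. An integer vector is primitive if its coordinates have greatest common divisor one. The squarefree part of a positive integer $m$ is the squarefree $b$ for which $m/b$ is a square. Constants implied by $O(\cdot)$, $\ll$, and $\gg$ are absolute unless a subscript indicates otherwise. In conditional statements they may depend on the constants and forms supplied by the hypothesis.

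\subsection{Outline of the paper}

Section \ref{sec:outline} describes the method. In Section \ref{sec:main} we prove Lemma \ref{lem:shared}, state Propositions \ref{prop:radical} and \ref{prop:few}, and deduce the results above. The two propositions are proved in Sections \ref{sec:radical} and \ref{sec:few}.

\section{Outline of the arguments}\label{sec:outline}

Suppose that the product of a set $\mathcal{N}$ of integers in $[n,n+k]$ is a square. A prime dividing the squarefree part of one member must divide a second member, and so it divides their difference. Bounding the total contribution of these shared primes is an idea of Erd\H{o}s \cite{Erdos}. Erd\H{o}s and Turk \cite{ET}, and later Bui, Pratt, and Zaharescu \cite{BPZ}, used it to select a few members with small squarefree parts, to which bounds from linear forms in logarithms apply.

We make the same selection. If $\mathcal{N}$ is small, there are few differences. If $\mathcal{N}$ is large, the primes up to $k$ are spread among many members. In either case there are three members whose shared primes have product $\exp(O(\sqrt{k \log k}))$. Keeping only these three replaces a curve of unbounded genus by an elliptic curve with small coefficients.

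For Theorem \ref{thm:general} we regard the three integers as a point of $\mathbb{P}^2$. This point is very close to $(1:1:1)$, so linear forms vanishing at $(1:1:1)$ take values of size $O(k)$ there. We apply Conjecture \ref{conj:Vojta} to two such forms and the three coordinates, and find that the product of the three integers has radical at least about $n^{2-\epsilon}$. Three nearly powerful integers have radical at most about $n^{3/2}$.

The exceptional curve $G=0$ needs separate treatment, because $\mathcal{N}$ may have only three members. A point of this curve that is close enough to $(1:1:1)$ lies on one of finitely many lines, and on each line we use the one-dimensional case of the conjecture.

For Theorem \ref{thm:count} we count the points instead of bounding their size. There are only $\exp(O(\sqrt{k\log k}))$ choices for the three squarefree parts and their positions. Each choice leads to an $S$-unit equation with $k^{O(1)}$ solutions.

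\section{Preliminaries, and proofs of the main theorems}\label{sec:main}

Given a finite set $\mathcal{N}$ of positive integers and $m \in \mathcal{N}$, let $a(m)$ be the product of the primes that divide $m$ and at least one other member of $\mathcal{N}$. Estimates like the next one appear in \cite{ET} and \cite{BPZ}, and we claim no novelty for it.

\begin{lemma}\label{lem:shared}
Let $k \geq 2$, and let $\mathcal{N}$ be a set of $s \geq 3$ integers in $[n,n+k]$. Then at least three members $m$ of $\mathcal{N}$ satisfy
\begin{align*}
\log a(m) \leq \min\big(s \log k, 6\sqrt{k \log k}\big).
\end{align*}
\end{lemma}
\begin{proof}
Each $a(m)$ divides $\prod_{m' \neq m} (m-m')$, so $\log a(m) \leq s \log k$ for every $m \in \mathcal{N}$.

Let $r_p$ be the number of multiples of $p$ in $\mathcal{N}$. If $r_p \geq 2$, then $p \leq k$ and $r_p^2 \leq 2r_p(r_p-1)$. Summing over ordered pairs of distinct members, we have
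\begin{align*}
\sum_p r_p(r_p-1) \log p \leq \sum_{m \neq m'} \log |m-m'| \leq s^2 \log k.
\end{align*}
Chebyshev's bound $\sum_{p \leq k} \log p \leq 2k$ and the Cauchy--Schwarz inequality now give
\begin{align*}
\sum_{m \in \mathcal{N}} \log a(m) = \sum_{p \,:\, r_p \geq 2} r_p \log p \leq (2k)^{1/2} (2s^2 \log k)^{1/2} = 2s\sqrt{k \log k}.
\end{align*}
The third smallest of the numbers $\log a(m)$ is at most this sum divided by $s-2$, and $s/(s-2) \leq 3$.
\end{proof}

\begin{lemma}\label{lem:reduction}
Let $k \geq 2$, and suppose that $0 < t_n \leq k$ and $n > k^2$. Then there are integers $n \leq m_1<m_2<m_3 \leq n+k$ whose squarefree parts are all at most $\exp(6\sqrt{k \log k})$.
\end{lemma}
\begin{proof}
There is a set $\mathcal{N} \subseteq [n,n+k]$ that contains $n$ and has square product. Since $n$ is not a square, $|\mathcal{N}| \geq 2$. If $|\mathcal{N}|=2$, then its members are $n=bx^2$ and $by^2$, with positive integers $b$ and $x<y$. This gives $k \geq b(2x+1) > \sqrt{n}$, contrary to assumption. Hence $|\mathcal{N}| \geq 3$.

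A prime dividing a member $m$ to an odd power must divide another member. The squarefree part of $m$ therefore divides $a(m)$, and Lemma \ref{lem:shared} completes the proof.
\end{proof}

The Diophantine input is contained in two propositions, of which only the first is conditional.

\begin{proposition}\label{prop:radical}
Assume Conjecture \ref{conj:Vojta}. There is an absolute constant $C_1$ such that, if $k \geq 2$ and $m_1,m_2,m_3$ are distinct integers in $[n,n+k]$, then
\begin{align*}
n^{7/4} \leq k^{C_1} \rad(m_1m_2m_3).
\end{align*}
\end{proposition}

\begin{proposition}\label{prop:few}
Let $0<u<v \leq k$ be integers, and let $b_1,b_2,b_3$ be positive squarefree integers. The number of positive integers $m$ such that $m,m+u,m+v$ have squarefree parts $b_1,b_2,b_3$ is at most $k^{O(1)}$, uniformly in $b_1,b_2,b_3$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:general} assuming Proposition \ref{prop:radical}]
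Put $M = \min(s \log k,\sqrt{k \log k})$, and note that $M \geq \log k$. We may take $C_0 \geq 1$, so \eqref{eq:hyp} implies $n>k$.

Suppose that no prime divides the product exactly once. For $m \in \mathcal{N}$, every prime dividing $m$ exactly once then divides $a(m)$. It follows that
\begin{align*}
\rad(m)^2 \leq m \, a(m) \leq 2n \, a(m).
\end{align*}
Lemma \ref{lem:shared} provides three members with $a(m) \leq e^{6M}$. Applying Proposition \ref{prop:radical} to them, we obtain
\begin{align*}
n^{7/4} \leq k^{C_1} (2n)^{3/2} e^{9M}.
\end{align*}
Thus $\log n \ll M$, which contradicts \eqref{eq:hyp} if $C_0$ is large enough.
\end{proof}

We shall use the following observation several times. If $\kappa \geq 1$, $n \geq 16$, and $k \geq 2$, then
\begin{align}\label{eq:invert}
\log n \ll_\kappa (k \log k)^{\kappa/2} \quad \Longrightarrow \quad k \gg_\kappa \frac{(\log n)^{2/\kappa}}{\log \log n}.
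\end{align}
Indeed, the conclusion is clear if $k > (\log n)^2$, and otherwise $\log k \leq 2 \log \log n$. We also note that $t_n \geq 2$ for non-square $n$, since $n(n+1)$ is never a square.

\begin{proof}[Proof of Theorem \ref{thm:tn}]
Let $k=t_n$. We may assume $n>k^2$. As in the proof of Lemma \ref{lem:reduction}, there is a set of at least three integers in $[n,n+k]$ with square product. No prime divides this product exactly once, so $\log n \leq C_0 \sqrt{k \log k}$ by Theorem \ref{thm:general}. Now apply \eqref{eq:invert} with $\kappa=1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:dep}]
There are a nonempty set $\mathcal{N} \subseteq [n,n+k]$ and nonzero integers $e_m$ such that $\prod_{m \in \mathcal{N}} m^{e_m}=1$. Every prime dividing one member of $\mathcal{N}$ divides another, and in particular $|\mathcal{N}| \geq 2$.

If $|\mathcal{N}|=2$, then the two members are distinct powers of the same integer. The larger is at least twice the smaller, so $k \geq n$. If $|\mathcal{N}| \geq 3$, then Theorem \ref{thm:general} gives $\log n \leq C_0\sqrt{k \log k}$, and we apply \eqref{eq:invert}.
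\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:elliptic}]
Let $k=t_n$. Again we may assume $n>k^2$. Take $m_1<m_2<m_3$ from Lemma \ref{lem:reduction}, write $m_i=b_ix_i^2$ with $b_i$ squarefree and $x_i>0$, and put $b=b_1b_2b_3$. Then
\begin{align*}
X = bm_1, \qquad U = b(m_2-m_1), \qquad V = b(m_3-m_1), \qquad Y = b^2x_1x_2x_3
\end{align*}
is a solution of \eqref{eq:elliptic}. We have $X \geq n$ and $\log V \leq 18\sqrt{k \log k}+\log k$. The hypothesis gives $\log n \ll_\kappa (k \log k)^{\kappa/2}$, and the theorem follows from \eqref{eq:invert}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:count} assuming Proposition \ref{prop:few}]
The integers $n \leq k^2$ make an acceptable contribution. To each $n>k^2$ with $0<t_n \leq k$, attach a triple $m_1<m_2<m_3$ as in Lemma \ref{lem:reduction}, and record the three differences $m_i-n$ and the three squarefree parts. The number of possible records is at most
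\begin{align*}
(k+1)^3 \exp\big(18\sqrt{k \log k}\big).
\end{align*}
For a fixed record, Proposition \ref{prop:few} leaves at most $k^{O(1)}$ values of $m_1$, and $m_1$ determines $n$.
\end{proof}

\section{Proof of Proposition \ref{prop:radical}}\label{sec:radical}

Consider the five linear forms
\begin{align*}
X, \qquad Y, \qquad Z, \qquad L_4 = X-2Y+Z, \qquad L_5 = X+2Y-3Z.
\end{align*}
The coefficients of $L_4$ and $L_5$ are all nonzero, and the $2\times2$ minors of their coefficient matrix are $4,-4,4$. Hence any three of the five forms are linearly independent. Apply Conjecture \ref{conj:Vojta} with $\epsilon=\frac14$, and let $G$ be the resulting form. We may assume that $L_4L_5$ divides $G$.

Let $D$ be the degree of $G$. The form $G(T,T+U,T+V)$ is nonzero, so we may write
\begin{align}\label{eq:expansion}
G(T,T+U,T+V) = \sum_{j=j_0}^{D} G_j(U,V) \, T^{D-j},
\end{align}
where $G_j \in \mathbb{Z}[U,V]$ is homogeneous of degree $j$, and $G_{j_0}$ is not the zero polynomial. None of these objects depends on $n$ or $k$.

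Write the three integers as $m,m+u,m+v$, where $m \geq n$ and $0<u<v \leq k$, and let $R$ be the radical of their product. Since $k \geq 2$, it suffices to prove $n^{7/4} \ll k^{O(1)} R$. There are three cases.

First, suppose that $G(m,m+u,m+v) \neq 0$. The greatest common divisor $g$ of the three integers is at most $k$. At $(m,m+u,m+v)$, the forms $L_4$ and $L_5$ take the nonzero values $v-2u$ and $2u-3v$, whose product has absolute value at most $3k^2$. Conjecture \ref{conj:Vojta}, applied to the primitive vector $(m,m+u,m+v)/g$, gives
\begin{align*}
(n/k)^{7/4} \ll k^2 R.
\end{align*}

Second, suppose that $G(m,m+u,m+v)=0$ and $G_{j_0}(u,v) \neq 0$. By \eqref{eq:expansion}, the integer $m$ is a root of a nonzero polynomial whose coefficients are integers of size $O(k^D)$. Hence $n \leq m \ll k^D$, and the required bound holds because $R \geq 1$.

Finally, suppose that $G_{j_0}(u,v)=0$. Write $(u,v)=(wu_0,wv_0)$ with $w=\gcd(u,v)$. A nonzero binary form has finitely many zeros in $\mathbb{P}^1$, so $(u_0,v_0)$ belongs to a fixed finite set. Since $0<u_0<v_0$, no two of the forms
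\begin{align*}
X, \qquad Y, \qquad X+u_0Y, \qquad X+v_0Y
\end{align*}
are proportional. Apply Conjecture \ref{conj:Vojta} to them with $N=1$ and $\epsilon=\frac14$. In this dimension the exceptional form vanishes at only finitely many primitive vectors, so it can be omitted after enlarging the constant. The constant can also be chosen uniformly over the finitely many pairs $(u_0,v_0)$. All four forms are positive at the primitive vector $(m,w)/\gcd(m,w)$, and $w \leq k$, so
\begin{align*}
(n/k)^{7/4} \ll \rad\big(w\,m(m+u)(m+v)\big) \leq kR.
\end{align*}
This completes the proof. \qed

\section{Proof of Proposition \ref{prop:few}}\label{sec:few}

We use the following theorem of Evertse \cite[Theorem 1]{Evertse}. What matters for us is that the bound does not involve the discriminant of the field.

\begin{lemma}\label{lem:Evertse}
Let $K$ be a number field of degree $d$, and let $S$ be a finite set of places of $K$ containing all the infinite places. The equation $\alpha+\beta=1$ has at most $3 \cdot 7^{d+2|S|}$ solutions in $S$-units $\alpha,\beta$ of $K$.
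\end{lemma}

The reduction to a unit equation is the classical one, due to Siegel. Let
\begin{align*}
K=\mathbb{Q}\big(\sqrt{b_1},\sqrt{b_2},\sqrt{b_3}\big) \subset \mathbb{R},
\end{align*}
which has degree at most $8$. Let $S$ consist of the infinite places of $K$ and the places dividing $uv(v-u)$. This integer is at most $k^3$, so $|S| \ll \log k$.

Let $m$ be one of the integers being counted, and put $(m_1,m_2,m_3)=(m,m+u,m+v)$. The positive square roots $\sqrt{m_i}$ are algebraic integers in $K$. For $i<j$ we have
\begin{align*}
\big(\sqrt{m_j}-\sqrt{m_i}\big)\big(\sqrt{m_j}+\sqrt{m_i}\big) = m_j-m_i \in \{u,v,v-u\},
\end{align*}
so $\sqrt{m_j}-\sqrt{m_i}$ is an $S$-unit. Therefore
\begin{align*}
\alpha(m) = \frac{\sqrt{m+u}-\sqrt{m}}{\sqrt{m+v}-\sqrt{m}} \qquad \text{and} \qquad \beta(m) = \frac{\sqrt{m+v}-\sqrt{m+u}}{\sqrt{m+v}-\sqrt{m}}
\end{align*}
are $S$-units with sum $1$. By Lemma \ref{lem:Evertse}, there are at most $k^{O(1)}$ possible values of $\alpha(m)$.

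It remains to check that $\alpha(m)$ determines $m$. Treating $m$ as a positive real variable, we find
\begin{align*}
\frac{d}{dm} \log \alpha(m) = \frac{1}{2\sqrt{m(m+v)}} - \frac{1}{2\sqrt{m(m+u)}} < 0.
\end{align*}
Thus $\alpha$ is injective, and the proposition follows. \qed

\end{document}
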